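\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newcommand{\ck}{\mathbf{L}}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\ol}{\overline}
\newcommand{\Reals}{\mathbb{R}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calZ}{\mathcal{Z}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{problem}[theorem]{Problem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{Initial Data in General Relativity with Arbitrary Drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
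\maketitle

\begin{abstract}
Maxwell proposed describing solutions of the vacuum Einstein constraint equations on a compact manifold by a conformal class, a conformal momentum, a volumetric momentum and a drift. Solutions with zero drift have constant mean curvature (CMC), and existence theorems for nonzero drift have been perturbative or have required small data. We give a drift formulation that needs no smallness condition. For conformal classes without conformal Killing fields, whenever the first three parameters determine a unique CMC solution, there is a solution for \emph{every} drift. Each vacuum solution arises from exactly one set of parameters, and over the parameters just described the map from solutions to parameters is proper. The formulation weights the drift by a function of the densitized lapse, and the exponent in our condition on the weight is sharp.

As an application we obtain large-data existence theorems for Maxwell's original system with lapse-scaled mean curvature. We also show that uniqueness cannot be achieved in general. On any enlargeable spin manifold, including the three-torus, the solutions sharing the first three parameters can form a disconnected set, so no definition of drift completes these parameters to global coordinates.
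\end{abstract}

\section{Introduction}

A vacuum spacetime is determined by the metric $\ol g$ and second fundamental form $\ol K$ that it induces on a Cauchy surface $M^n$. The pairs that occur are the solutions of the constraint equations
\begin{subequations}\label{eq:constraints}
\begin{alignat}{2}
R_{\ol g}-|\ol K|_{\ol g}^2+(\tr_{\ol g}\ol K)^2&=0&\qquad&\text{\small[Hamiltonian constraint]}\\
\div_{\ol g}\ol K-d(\tr_{\ol g}\ol K)&=0.&&\text{\small[momentum constraint]}
\end{alignat}
\end{subequations}
This system is underdetermined, and it is an old problem to describe its solutions by data that can be chosen freely.

On a compact manifold the problem is solved when the mean curvature $\tau=\tr_{\ol g}\ol K$ is a constant $\tau^*$. The other parameters are then a conformal class, with Yamabe invariant $Y_g$, and a transverse traceless (TT) tensor $\sigma$. Isenberg \cite{Is} showed that they determine a unique solution exactly when
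\begin{equation}\label{eq:table}
\bigl(Y_g>0\ \text{ or }\ \tau^*\neq0\bigr)\qquad\text{and}\qquad\bigl(Y_g<0\ \text{ or }\ \sigma\not\equiv0\bigr).
\end{equation}

The standard conformal method replaces $\tau^*$ with a prescribed function, and nothing like \eqref{eq:table} is known for it. Solutions exist for nearly constant $\tau$ \cite{IM,ACI}, for $Y_g>0$ and small $\sigma$ \cite{HNT,Ma09,CG}, and for nowhere vanishing $\tau$ if an associated limit equation has no nontrivial solution \cite{DGH}. Far from CMC, both existence and uniqueness can fail \cite{Ma11,Ng}.

These difficulties led Maxwell \cite{Drift} to a different extension of the CMC method. He fixes a volume form $\alpha$, assigns to each metric the densitized lapse $N=\omega_{\ol g}/\alpha$, and splits the mean curvature as
\begin{equation}\label{eq:split}
\tau=\tau^*+\frac1N\div_{\ol g}V.
\end{equation}
The constant $\tau^*$ measures volumetric momentum. The vector field $V$, taken modulo divergence-free fields and conformal Killing fields, is a drift. Maxwell proved that solutions of the momentum constraint are parameterized by conformal momentum, volumetric momentum and drift. He proposed three systems for solving the full constraints with these parameters and left their solvability open. Holst, Maxwell and Mazzeo \cite{HMM} solved a drift system by perturbation from CMC solutions, allowing conformal Killing fields provided there are no Killing fields. V\^alcu \cite{Va1,Va2} proved existence and stability with a scalar field under smallness hypotheses. To our knowledge, no drift formulation has been shown to be solvable for all drifts.

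A drift is attached to the metric $\ol g$, which is unknown at the outset. A drift formulation therefore needs a rule identifying the drifts of conformally related metrics, and different rules are used in \cite{Drift} and \cite{HMM}. In this article we show that a suitable rule gives a global existence theory. We represent drift by a function $\xi$ with $\int_M\xi\,\alpha=0$ and set
\begin{equation}\label{eq:intro-tau}
\tau=\tau^*+f(N)(\xi-c).
\end{equation}
Here $f$ is a fixed positive weight, $N$ is the lapse of the unknown metric, and the constant $c$ is determined by \eqref{eq:split}. If $f\equiv1$, then $d\tau$ is prescribed as in the standard conformal method. The weight $f(s)=s^{-2}$ gives Maxwell's third system. We call $f$ subcritical if $s^{1/n}f(s)\to0$ both as $s\to0$ and as $s\to\infty$; an example is $f(s)=1/(1+s^2)$. For conformal classes without conformal Killing fields we obtain the following.

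\begin{itemize}
\item If $f$ is subcritical and \eqref{eq:table} holds, there is a solution for every $\xi$. There is no restriction on the sizes of $\sigma$, $\tau^*$ and $\xi$, and all three Yamabe types are covered. The map from solutions to parameters is proper, and for small $\xi$ the solution is unique among all solutions. This is our main result, Theorem \ref{thm:main}.

\item Maxwell's third system, without modification, has solutions for large data. If $Y_g<0$, it is solvable for every $\sigma$ provided $\tau^*\ne0$ and $|\tau^*|^{2n-1}\sup|\xi|$ is below a threshold that depends only on the conformal class and $\alpha$. No derivative of $\xi$ is restricted. In every Yamabe class it is solvable for any given $\xi$ and all large multiples of a TT tensor that is nonzero almost everywhere, provided \eqref{eq:table} holds. Section \ref{sec:scaled} contains these results.

\item The exponent $1/n$ is sharp for properness at both ends of the range of the lapse. In particular, no power of the lapse can serve as the weight in Theorem \ref{thm:main}. This is shown in Section \ref{sec:sharp}.

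\item On an enlargeable spin manifold, the solutions with a given conformal class, conformal momentum and volumetric momentum can form a disconnected set. Hence no formulation with these parameters and a vector space of drifts can generate every solution while having existence, uniqueness and continuous dependence. This is Theorem \ref{thm:nogo}.
\end{itemize}

The last result rests on a theorem of Gl\"ockle \cite{Gl}, and is related to work of Gicquaud and Gl\"ockle \cite{GG}. They found nontrivial homotopy groups of the space of vacuum data on many manifolds of dimension $n\ge6$, which rules out contractible parameter spaces there. Their classes consist of CMC data, so they do not rule out the product of the CMC parameters with a vector space. Theorem \ref{thm:nogo} addresses such products and includes $n=3$.

Most of our analytic tools are familiar from the standard conformal method. Testing the Hamiltonian constraint against powers of the conformal factor is used in \cite{DGH}, the lower bound coming from $\sigma$ follows \cite{Ma09}, and degree theory is applied in \cite{An}. The new ingredients are the weight in \eqref{eq:intro-tau} and the estimate for the momentum constraint that it permits, Lemma \ref{lem:momentum}.

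\subsection{Notation and Conventions}

The manifold $M$ is closed, connected and oriented, of dimension $n\ge3$. Tensors are smooth unless stated otherwise, and spaces of tensors carry the $C^\infty$ topology. A continuous map between such spaces is proper if every sequence with convergent image has a convergent subsequence. We fix $p>n$ and, as in \cite{Drift}, set
\[
q=\frac{2n}{n-2},\qquad \kappa=\frac{n-1}{n},\qquad a=2\kappa q.
\]
A metric $g$ has volume form $\omega_g$, conformal Killing operator $\ck X=\calL_Xg-\frac2n(\div X)g$, and conformal Laplacian $P_g=-a\Delta_g+R_g$. The least eigenvalue $\lambda_g$ of $P_g$ has the sign of $Y_g$. Besides the CMC classification \eqref{eq:table}, we use the following standard facts.

\begin{itemize}
\item[(F1)] If $g$ has no nonzero conformal Killing fields, then $\div\ck:W^{k+1,r}\to W^{k-1,r}$ is an isomorphism for $k\ge0$ and $1<r<\infty$. The same is then true for nearby metrics, and the inverse depends continuously on the metric.
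\item[(F2)] Two volume forms with equal total volume are related by a diffeomorphism isotopic to the identity \cite{Mos}.
\item[(F3)] Every metric has a nonzero TT tensor \cite{BEM}, and $M$ has a metric with $Y_g<0$ \cite{Au}.
\item[(F4)] If $Y_g<0$ and $x\in M$, then $Y_g$ stays negative under any change of $g$ in a small enough neighborhood of $x$. Indeed, points have zero capacity, so $\int uP_gu\,\omega_g<0$ for some $u$ vanishing near $x$.
\end{itemize}

\section{Weighted Drift}\label{sec:weighted}

Fix a volume form $\alpha$. We call $g$ \textbf{normalized} if $\omega_g=\alpha$; each conformal class has exactly one normalized metric. By York splitting, any pair $(\ol g,\ol K)$ can be written
\[
\ol g=\phi^{q-2}g,\qquad \ol K=\phi^{-2}A+\frac{\tau}{n}\ol g,\qquad A=\sigma+\tfrac12\ck W,
\]
with $g$ normalized and $\sigma$ a TT tensor for $g$. All of $g$, $\phi$, $\tau$, $\sigma$ and $\ck W$ are uniquely determined. Unmarked operators, norms and integrals refer to $g$ and $\alpha$. The lapse of $\ol g$ is $N=\phi^q$, and we note that $\phi^{q-2}=N^{2/n}$ and $\phi^{q+2}=N^{2\kappa}$. The constraints \eqref{eq:constraints} become
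\begin{subequations}\label{eq:system}
\begin{align}
P_g\phi+\kappa\tau^2\phi^{q-1}&=|A|^2\phi^{-q-1},\label{eq:ham}\\
\div A&=\kappa N\,d\tau.\label{eq:mom}
\end{align}
\end{subequations}
In the language of \cite{Drift}, the conformal momentum measured by $\alpha$ is represented by $\sigma$, and the volumetric momentum is $-2\kappa\tau^*$, where
\begin{equation}\label{eq:taustar}
\tau^*=\frac{\int N^2\tau}{\int N^2}.
\end{equation}

For $\ell>0$, the homothety $(\ol g,\ol K)\mapsto(\ell^2\ol g,\ell\ol K)$ preserves the constraints and acts by
\begin{equation}\label{eq:homothety}
(g,N,\sigma,\tau)\mapsto(g,\ \ell^nN,\ \ell^{n-1}\sigma,\ \ell^{-1}\tau).
\end{equation}
Thus $N^{1/n}\tau$ is scale invariant. We will require the contribution of the drift to this quantity to fade at both large and small scales.

\begin{definition}
A \textbf{weight} is a smooth function $f:(0,\infty)\to(0,\infty)$. It is \textbf{subcritical} if
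\[
\lim_{s\to0}s^{1/n}f(s)=\lim_{s\to\infty}s^{1/n}f(s)=0.
\]
\end{definition}

Let $\calZ$ be the space of smooth functions $\xi$ with $\int\xi=0$.

\begin{lemma}\label{lem:param}
Let $f$ be a weight and let $N$ be a positive function. The formula
\begin{equation}\label{eq:tau}
\tau=\tau^*+f(N)\bigl(\xi-c(N,\xi)\bigr),\qquad c(N,\xi)=\frac{\int N^2f(N)\,\xi}{\int N^2f(N)},
\end{equation}
defines a linear isomorphism $(\tau^*,\xi)\mapsto\tau$ from $\Reals\times\calZ$ to $C^\infty(M)$. For its inverse, $\tau^*$ is given by \eqref{eq:taustar} and $\xi$ is the zero-mean part of $(\tau-\tau^*)/f(N)$.
\end{lemma}
\begin{proof}
Multiplying \eqref{eq:tau} by $N^2$ and integrating gives \eqref{eq:taustar}, and the formula for $\xi$ follows. Conversely, given $\tau$, define $\tau^*$ by \eqref{eq:taustar} and let $\eta=(\tau-\tau^*)/f(N)$. Then $c(N,\eta)=0$, so the zero-mean part $\xi$ of $\eta$ satisfies $\xi-c(N,\xi)=\eta$.
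\end{proof}

If $\ol g$ has no conformal Killing fields, then $V\mapsto\div_{\ol g}V$ identifies the drifts at $\ol g$ with the functions of $\omega_{\ol g}$-mean zero. By Lemma \ref{lem:param}, the equation
\[
\div_{\ol g}V=Nf(N)\bigl(\xi-c(N,\xi)\bigr)
\]
therefore identifies $\calZ$ with the space of drifts at every metric in the conformal class. The corresponding variation of the conformal method is the following.

\begin{problem}[Conformal Method with Weighted Drift]\label{prob:main}
Let $g$ be a normalized metric, $\sigma$ a TT tensor, $\tau^*$ a constant and $\xi\in\calZ$. Find $\phi>0$ and $W$ solving \eqref{eq:system}, where $N=\phi^q$, $A=\sigma+\frac12\ck W$, and $\tau$ is given by \eqref{eq:tau}.
\end{problem}

Lemma \ref{lem:param} shows that every vacuum solution solves Problem \ref{prob:main} for exactly one tuple
\[
\Pi_f(\ol g,\ol K)=(g,\sigma,\tau^*,\xi).
\]
So no solutions are lost by introducing the weight. The CMC solutions are those with $\xi=0$.

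\begin{definition}
A triple $(g,\sigma,\tau^*)$ is \textbf{admissible} if it satisfies \eqref{eq:table} and $g$ has no nonzero conformal Killing fields. We write $\calP$ for the set of tuples $(g,\sigma,\tau^*,\xi)$ consisting of an admissible triple and any $\xi\in\calZ$, and $\calS$ for the set of vacuum solutions whose triple is admissible.
\end{definition}

Admissibility is an open condition, $\calS$ does not depend on $f$, and $\Pi_f:\calS\to\calP$ is continuous by (F1).

\section{A Priori Estimates}\label{sec:estimates}

In this section $f$ is subcritical. The right-hand side of \eqref{eq:mom} contains a derivative of the unknown lapse, and our first step is to move this derivative into an exact term. Define
\[
F(s)=\int_0^sf(t)\,dt,\qquad H(s)=sf(s)-F(s).
\]
Both functions tend to zero as $s\to0$ and are $o(s^\kappa)$ as $s\to\infty$. Hence for each $\epsilon>0$ there is a constant $C_\epsilon$ with
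\begin{equation}\label{eq:FH}
|F(s)|+|H(s)|\le\epsilon s^\kappa+C_\epsilon\qquad\text{for all }s>0.
\end{equation}

\begin{lemma}\label{lem:momentum}
If $\tau=\tau^*+f(N)\eta$, then
\begin{equation}\label{eq:exact}
N\,d\tau=d\bigl(H(N)\eta\bigr)+F(N)\,d\eta.
\end{equation}
If in addition $g$ has no conformal Killing fields and $A=\sigma+\frac12\ck W$ solves \eqref{eq:mom}, then for $1<r<\infty$,
\begin{equation}\label{eq:Abound0}
\|A-\sigma\|_{L^r}\le C\|\eta\|_{C^1}\bigl(\|F(N)\|_{L^r}+\|H(N)\|_{L^r}\bigr),
\end{equation}
where $C$ depends only on $r$ and $g$ and is locally uniform in $g$.
\end{lemma}
\begin{proof}
Since $H'(s)=sf'(s)$ and $H+F=sf$, both sides of \eqref{eq:exact} equal $Nf(N)\,d\eta+\eta Nf'(N)\,dN$. The $W^{-1,r}$ norm of the right-hand side of \eqref{eq:exact} is bounded by the right-hand side of \eqref{eq:Abound0}, and (F1) completes the proof.
\end{proof}

In the standard conformal method $A$ can grow linearly with $N$. Here it grows more slowly than $N^\kappa$, which is enough to control the Hamiltonian constraint.

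\begin{proposition}\label{prop:apriori}
Let $(g_0,\sigma_0,\tau_0^*)$ be admissible and let $L>0$. There are a neighborhood of this triple and a constant $C$ such that every solution of Problem \ref{prob:main} with $(g,\sigma,\tau^*)$ in the neighborhood and $\|\xi\|_{C^1}\le L$ satisfies
\[
C^{-1}\le\phi\le C.
\]
\end{proposition}
\begin{proof}
All constants below are uniform over a small neighborhood of the triple. Let $\eta=\xi-c(N,\xi)$. Since $c(N,\xi)$ is an average of $\xi$, we have $\|\eta\|_{C^1}\le2L$. From \eqref{eq:FH} and \eqref{eq:Abound0}, for each $\epsilon>0$ there is a constant $C_\epsilon$ such that
\begin{equation}\label{eq:Abound}
\|A\|_{L^p}\le\epsilon\|N^\kappa\|_{L^p}+C_\epsilon.
\end{equation}
Let $\chi\ge1$ be a first eigenfunction of $P_{g_0}$. The first condition in \eqref{eq:table} will give the upper bound and the second will give the lower bound.

\emph{Upper bound when $Y_{g_0}>0$.} For $g$ near $g_0$ we have $P_g\chi>0$ and $\lambda_g\ge\lambda_{g_0}/2$. Let $\psi=P_g^{-1}|A|^2$. The maximum principle and the embedding $W^{2,p/2}\subset C^0$ give $0\le\psi\le C\|A\|_{L^p}^2$. Set
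\[
m=\bigl(1+\|A\|_{L^p}\bigr)^{2/(q+2)},\qquad v=m\chi+m^{-q-1}\psi,
\]
so that $m\le v\le Cm$. On the set where $\phi>v$, equation \eqref{eq:ham} gives $P_g\phi\le m^{-q-1}|A|^2\le P_gv$. Testing against $(\phi-v)_+$ and using $\lambda_g>0$, we find $\phi\le v$. Therefore
\[
\sup N^\kappa=\sup\phi^{(q+2)/2}\le C\bigl(1+\|A\|_{L^p}\bigr).
\]
Taking $\epsilon$ small in \eqref{eq:Abound} bounds $N$.

\emph{Upper bound when $\tau_0^*\ne0$.} Since $f(s)\to0$ as $s\to\infty$, there is an $s_0$ such that $|\tau|\ge|\tau_0^*|/2$ wherever $N\ge s_0$. Multiply \eqref{eq:ham} by $\phi^{q+1}N^{p-2}$ and integrate. The Laplacian contributes a nonnegative term, so
\[
\kappa\int\tau^2N^p\le\int|A|^2N^{p-2}+C\int N^{p-2/n}.
\]
Let $b=\|N\|_{L^p}$. By \eqref{eq:Abound} and H\"older's inequality, $\|A\|_{L^p}\le C(1+b^\kappa)$. Hence
\[
b^p\le C\bigl(1+b^{p-2}+b^{p-2/n}\bigr),
\]
and both $\|N\|_{L^p}$ and $\|A\|_{L^p}$ are bounded. Now solve
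\[
(-a\Delta+1)\psi=(1+\sup|R_g|)\phi+|A|^2.
\]
The right-hand side is nonnegative and bounded in $L^{p/2}$, so $0\le\psi\le C$. At a positive maximum of $\phi-\psi-1$ we would have $\phi>1$, and \eqref{eq:ham} would give $(-a\Delta+1)(\phi-\psi-1)\le-1$. This is impossible, so $\phi\le1+\psi\le C$.

For the lower bounds, let $h=N^{1/n}\tau$ and write \eqref{eq:ham} as
\begin{equation}\label{eq:hamh}
P_g\phi+\kappa h^2\phi=|A|^2\phi^{-q-1}.
\end{equation}
We have
\begin{equation}\label{eq:h}
|h|\le|\tau^*|N^{1/n}+2LN^{1/n}f(N).
\end{equation}
The right-hand side tends to zero as $N\to0$, and it is bounded because $N$ is bounded above.

\emph{Lower bound when $Y_{g_0}<0$.} There is a $\delta>0$ with $P_g\chi\le-\delta\chi$ for all $g$ near $g_0$. Let $\phi/\chi$ attain its minimum $m$ at $x$. Then $\phi-m\chi$ has a zero minimum at $x$, so $P_g\phi\le mP_g\chi\le-\delta\phi$ there. Equation \eqref{eq:hamh} implies $\kappa h(x)^2\ge\delta$. By \eqref{eq:h} this bounds $N(x)$ away from zero, and hence also $m$ and $\min\phi$.

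\emph{Lower bound when $\sigma_0\not\equiv0$.} Choose a constant $\Lambda\ge1$ with $R_g+\kappa h^2\le\Lambda$. Then
\[
(-a\Delta+\Lambda)\phi\ge|A|^2\phi^{-q-1}\ge0.
\]
Integrating, and using the $L^2$ orthogonality of $\sigma$ and $\ck W$, we obtain
\[
\Lambda\int\phi\ge(\sup\phi)^{-q-1}\int|\sigma|^2\ge C^{-1}.
\]
The weak Harnack inequality \cite[Theorem 8.18]{GT}, applied along finite chains of balls, gives $\int\phi\le C\min\phi$ for every positive supersolution of $-a\Delta+\Lambda$. This completes the proof.
\end{proof}

\section{Existence for Arbitrary Drift}\label{sec:existence}

Proposition \ref{prop:apriori} allows us to continue from the CMC solution to any drift.

\begin{theorem}\label{thm:main}
Let $f$ be a subcritical weight. Then $\Pi_f:\calS\to\calP$ is proper and surjective. Moreover, the following hold for each admissible triple $(g,\sigma,\tau^*)$.
\begin{enumerate}
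\item For every $\xi\in\calZ$, the set of solutions of Problem \ref{prob:main} is nonempty and compact.
\item For every $\xi\in\calZ$, there is a connected set of pairs $(t,\phi)$ in $[0,1]\times C^0(M)$, with $\phi$ the conformal factor of a solution with drift $t\xi$, that contains the CMC solution at $t=0$ and meets $t=1$.
\item There is an $\epsilon>0$ such that Problem \ref{prob:main} has exactly one solution when $\|\xi\|_{C^1}<\epsilon$.
\end{enumerate}
\end{theorem}
\begin{proof}
We first write the problem as a fixed point equation. Given a positive continuous function $\phi$ and $\xi\in C^1$, let $N=\phi^q$, $\eta=\xi-c(N,\xi)$ and $\tau=\tau^*+f(N)\eta$. By (F1) there is a unique $A=\sigma+\frac12\ck W$ in $L^{2p}$ with
\begin{equation}\label{eq:weak}
\div A=\kappa\bigl[d\bigl(H(N)\eta\bigr)+F(N)\,d\eta\bigr].
\end{equation}
Define
\[
T(\phi,\xi)=(-a\Delta+1)^{-1}\bigl[(1-R_g)\phi-\kappa\tau^2\phi^{q-1}+|A|^2\phi^{-q-1}\bigr].
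\]
This is a continuously differentiable map into $W^{2,p}$. It is bounded on sets where $\sup\phi$, $\sup\phi^{-1}$ and $\|\xi\|_{C^1}$ are bounded, and so on such sets it is compact as a map into $C^0$.

Suppose $\xi$ is smooth and $\phi=T(\phi,\xi)$. Then $\phi\in W^{2,p}$. If $\phi\in W^{k,p}$ for some $k\ge1$, then $F(N)$, $H(N)$ and $\tau$ lie in $W^{k,p}$ because $p>n$. Equation \eqref{eq:weak} gives $A\in W^{k,p}$, and hence $\phi\in W^{k+2,p}$. So fixed points are smooth, and by \eqref{eq:exact} they are exactly the solutions of Problem \ref{prob:main}.

Consider a sequence of solutions whose parameters converge in $\calP$. Proposition \ref{prop:apriori} bounds $\phi$ above and below, and the bootstrap just given bounds $\phi$ and $A$ in every $W^{k,p}$. A subsequence converges smoothly to a solution with the limiting parameters. Hence $\Pi_f$ is proper.

Now fix an admissible triple. When $\xi=0$ we have $\tau=\tau^*$ and $A=\sigma$ for all $\phi$, and by \eqref{eq:table} there is exactly one fixed point $\phi_0$. The derivative of $T(\cdot,0)$ at $\phi_0$ is $I-(-a\Delta+1)^{-1}B$, where
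\[
B=P_g+(q-1)\kappa(\tau^*)^2\phi_0^{q-2}+(q+1)|\sigma|^2\phi_0^{-q-2}.
\]
From \eqref{eq:ham},
\[
B\phi_0=(q-2)\kappa(\tau^*)^2\phi_0^{q-1}+(q+2)|\sigma|^2\phi_0^{-q-1}.
\]
This function is nonnegative, and \eqref{eq:table} implies that it is not identically zero. Pairing with a first eigenfunction shows that $B$ is positive definite. If the derivative of $T(\cdot,0)$ had an eigenvalue $\nu\ge1$ with eigenfunction $v$, then $Bv=(1-\nu)(-a\Delta+1)v$ and hence $\int vBv\le0$. So there is no such eigenvalue, and $\phi_0$ is a nondegenerate fixed point of index $1$.

Given $\xi\in\calZ$, let $C$ be the constant of Proposition \ref{prop:apriori} for some $L\ge\|\xi\|_{C^1}$, and let
\[
\Omega=\{\phi\in C^0(M):(2C)^{-1}<\phi<2C\}.
\]
For $0\le t\le1$, the map $T(\cdot,t\xi)$ has no fixed point on $\partial\Omega$. The Leray--Schauder degree of $I-T(\cdot,t\xi)$ on $\Omega$ is therefore independent of $t$ and equals $1$. The continuation theorem \cite{LS} states that, under these conditions, a connected set of fixed points joins $t=0$ to $t=1$. This proves statements 1 and 2, and surjectivity.

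Finally, the implicit function theorem gives a $C^0$ neighborhood of $\phi_0$ containing exactly one fixed point for each $\xi$ that is small in $C^1$. If $\xi_j\to0$ in $C^1$ and $\phi_j$ are any corresponding solutions, then Proposition \ref{prop:apriori} and the compactness of $T$ show that every subsequence of $\phi_j$ has a further subsequence converging to a positive fixed point of $T(\cdot,0)$. Hence $\phi_j\to\phi_0$, and statement 3 follows.
\end{proof}

\section{Lapse-Scaled Mean Curvature}\label{sec:scaled}

For $f(s)=s^{-2}$ the constant $c(N,\xi)$ vanishes, and
\begin{equation}\label{eq:scaled}
\tau=\tau^*+N^{-2}\xi.
\end{equation}
System \eqref{eq:system} with this mean curvature is Maxwell's ``CTS-H with Lapse-Scaled Mean Curvature'' \cite[Section 12]{Drift}, written in the normalized background metric.\footnote{As printed in the arXiv version of \cite{Drift}, the coefficients of $\xi$ in the two equations differ by a factor of two. We use the same mean curvature in both, as the constraints require.} This weight is subcritical at infinity but not at zero. We can therefore solve the system by changing the weight for small $s$ and then showing that the lapse never enters the region where it was changed.

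\begin{theorem}\label{thm:scaled}
Let $(g,\sigma,\tau^*)$ be admissible and let $\xi\in\calZ$.
\begin{enumerate}
\item Suppose a metric $\widehat g$ conformal to $g$, with lapse $\widehat N$, satisfies
\begin{equation}\label{eq:barrier}
R_{\widehat g}+\kappa\max\bigl\{(\tau^*)^2,\ (\tau^*+\widehat N^{-2}\xi)^2\bigr\}<0.
\end{equation}
Then system \eqref{eq:system}, \eqref{eq:scaled} has a solution with $\ol g>\widehat g$.
\item If $Y_g<0$, there is a $\delta_g>0$, depending only on $g$, such that the system has a solution whenever $|\tau^*|^{2n-1}\sup|\xi|\le\delta_g$.
\item If $\sigma\neq0$ almost everywhere, then the system with parameters $(g,t\sigma,\tau^*,\xi)$ has a solution for all sufficiently large $t$.
\end{enumerate}
\end{theorem}
\begin{proof}
For statement 1, choose a bounded weight with $f(s)=s^{-2}$ for $s\ge\min\widehat N$. It is subcritical. Along the connected set of Theorem \ref{thm:main}, write $\ol g=\psi^{q-2}\widehat g$; the number $\min\psi$ varies continuously. Suppose that either $t=0$ and $\min\psi\le1$, or $t\in[0,1]$ and $\min\psi=1$. In the second case $N\ge\widehat N$, so $f(N)=N^{-2}$ and $c(N,t\xi)=0$. In both cases, at a minimum point of $\psi$ we have $\tau=\tau^*+t\widehat N^{-2}\xi$ and
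\[
R_{\ol g}=\psi^{1-q}\bigl(-a\Delta_{\widehat g}\psi+R_{\widehat g}\psi\bigr)\le\psi^{2-q}R_{\widehat g}\le R_{\widehat g}.
\]
Then \eqref{eq:barrier} gives $R_{\ol g}+\kappa\tau^2<0$ at that point, contradicting the Hamiltonian constraint. By connectedness, $\min\psi>1$ on the whole set. At $t=1$ we obtain a solution with $N>\widehat N$, and it satisfies \eqref{eq:scaled}.

For statement 2, choose $g_1$ conformal to $g$ with $R_{g_1}<-4\kappa$, let $N_1$ be its lapse, and set $\delta_g=\min N_1^2$. Admissibility gives $\tau^*\ne0$. The metric $\widehat g=(\tau^*)^{-2}g_1$ satisfies $R_{\widehat g}<-4\kappa(\tau^*)^2$ and
\[
\widehat N^{-2}|\xi|=|\tau^*|^{2n}N_1^{-2}|\xi|\le|\tau^*|.
\]
So \eqref{eq:barrier} holds.

For statement 3, choose a bounded weight with $f(s)=s^{-2}$ for $s\ge1$, and let $\phi$ be a solution from Theorem \ref{thm:main} with parameters $(g,t\sigma,\tau^*,\xi)$. It suffices to show $\phi\ge1$ for large $t$. The functions $f$, $F$ and $H$ are bounded, so $\sup|\tau|$ and $\|A-t\sigma\|_{L^2}$ are bounded independently of $t$. Let $E_t=\{\phi<2\}$. Multiply \eqref{eq:ham} by $(3-\phi)_+$ and integrate. The Laplacian contributes a nonpositive term and the other terms on the left are bounded, so $\int_{E_t}|A|^2\le C$. Hence $\int_{E_t}|\sigma|^2\le Ct^{-2}$. Since $\sigma\ne0$ almost everywhere, the measure of $E_t$ tends to zero.

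On $E_t$, equation \eqref{eq:ham} gives $(-a\Delta+1)(2-\phi)\le C_1$ for a positive constant $C_1$ independent of $t$. Let $\psi=C_1(-a\Delta+1)^{-1}\mathbf 1_{E_t}\ge0$. Testing against $(2-\phi-\psi)_+$, which vanishes off $E_t$, shows that $\phi\ge2-\psi$. Since $\sup\psi\le C\|\mathbf 1_{E_t}\|_{L^p}\to0$, the proof is complete.
\end{proof}

Statements 1 and 2 place no bound on $\sigma$ or $d\xi$, and statement 2 applies to any given drift once $|\tau^*|$ is small enough.

\section{Conformal Classes without Symmetry}\label{sec:asym}

The next two sections require conformal classes in which no vacuum solution has a spacetime symmetry. We find them by counting jets, in the spirit of Beig, Chru\'sciel and Schoen \cite{BCS}. Recall that every vacuum solution embeds in a Ricci-flat development \cite{FB}.

\begin{lemma}\label{lem:jets}
There are an integer $k$ and a nonzero polynomial $\calR$ on the $k$-jets of symmetric two-tensors on $\Reals^n$ with the following property. Suppose that near some point $x$, the metric $g$ is conformal to a metric whose $k$-jet at $x$, in some chart, is not a zero of $\calR$. Then $g$ has no nonzero conformal Killing field, and no vacuum solution with metric conformal to $g$ has a development with a nonzero Killing field.
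\end{lemma}
\begin{proof}
Let $\gamma$ be a Ricci-flat Lorentzian metric in dimension $n+1$ with a Killing field $X$ that is nonzero at some point. Choose coordinates $y^0,\dots,y^n$ centered there with $X=\partial_0$. The inverse metric cannot vanish on the span of $dy^1,\dots,dy^n$, so after a linear change of $y^1,\dots,y^n$ we have $\gamma^{nn}(0)\ne0$. We can then solve $\Box v^\mu=-\Box y^\mu$ in formal power series in $y^1,\dots,y^n$, with zero Cauchy data on $y^n=0$. Sum these series by Borel's lemma and replace $y^\mu$ by $y^\mu+v^\mu$. In the new coordinates we still have $X=\partial_0$ and $\gamma^{nn}(0)\ne0$, and the coordinates are harmonic to infinite order at the origin. Hence, to infinite order,
\[
\sum_{i,j=1}^n\gamma^{ij}\partial_i\partial_j\gamma_{\mu\nu}=Q_{\mu\nu}(\gamma,\partial\gamma)
\]
for universal rational functions $Q_{\mu\nu}$. Solving for $\partial_n^2\gamma$ and differentiating, we see that the $k$-jet of $\gamma$ at the origin is a universal rational function of those of its entries that involve no $\partial_0$ and at most one $\partial_n$. There are $O(k^{n-1})$ such entries.

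Now consider a metric $w\,\Psi^*\gamma$ near $0\in\Reals^n$, where $w$ is a function and $\Psi$ is a map into $\Reals^{n+1}$ with $\Psi(0)=0$. Its $k$-jet is a polynomial in the $k$-jets of $w$ and $\gamma$ and the $(k+1)$-jet of $\Psi$. It is therefore a fixed rational function of
\[
(n+2)\frac{k^n}{n!}+O(k^{n-1})
\]
variables. The space of all $k$-jets has dimension $\frac{n(n+1)}2\binom{n+k}{n}$, and $\frac{n(n+1)}2>n+2$ for $n\ge3$. So for large $k$ the components of this rational function are algebraically dependent, and a nonzero polynomial $\calR_1$ vanishes on all such jets.

Similarly, near a point where it has a nonvanishing conformal Killing field, a metric has the form $w\,\Psi^*\gamma$, where $\Psi$ is a local diffeomorphism of $\Reals^n$ and $\gamma$ is independent of one coordinate. The count is now $(n+1)k^n/n!+O(k^{n-1})$, and for large $k$ a nonzero polynomial $\calR_2$ vanishes on these jets. Let $\calR=\calR_1\calR_2$.

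If $\calR$ is nonzero on the jet at $x$, it is nonzero on the jets at all points of a neighborhood $U$ of $x$. Every conformal Killing field then vanishes on $U$, and hence on $M$. Likewise every Killing field $X$ of a development vanishes on $U$. At a point of $U$, the two-form $\nabla X$ has a hyperplane in its kernel and is therefore zero. So $X\equiv0$.
\end{proof}

We call a metric satisfying the hypothesis of Lemma \ref{lem:jets} \textbf{asymmetric}. This property is preserved by conformal changes, by diffeomorphisms, and by arbitrary changes of the metric away from $x$. Any metric can be made asymmetric by an arbitrarily small perturbation.

\section{Sharpness of the Condition on the Weight}\label{sec:sharp}

If the weight fails to be subcritical, the homotheties \eqref{eq:homothety} can carry solutions to infinity while their parameters converge. To exhibit this we construct solutions with $\sigma=0$ and $\tau^*=0$ by perturbing a scalar-flat metric. Related perturbations appear in \cite{HM,Gi}.

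\begin{proposition}\label{prop:sharp}
Suppose $M$ admits a metric of positive scalar curvature. Let $f$ be a weight such that either
\begin{enumerate}
\item $f(s)=s^{-\beta}$ for all large $s$, with $\beta\le1/n$, or
\item $f(s)=s^{-\beta}$ for all small $s$, with $\beta\ge1/n$.
\end{enumerate}
Then $\Pi_f:\calS\to\calP$ is not proper.
\end{proposition}
\begin{proof}
Take a metric of positive scalar curvature that is asymmetric at a point $x$. By (F3) and (F4) there is a Yamabe-negative metric equal to it near $x$, and some metric on the segment between the two has zero Yamabe invariant. After a conformal change and an application of (F2), we obtain an asymmetric, normalized, scalar-flat metric $g_0$. It is not Ricci flat, since otherwise $(g_0,0)$ would have a static development. Being trace-free, its Ricci tensor is indefinite at some point.

Working with $g_0$, let $u$ be a function and set $\theta=\Delta u$. Let $A_0$ and $E$ be the tensors in the image of $\ck$ with $\div A_0=\kappa\,d\theta$ and $\div E=\Ric(\nabla u,\cdot)$. The trace-free Hessian $S=\frac12\ck\nabla u$ satisfies $\div S=\kappa\,d\theta+\Ric(\nabla u,\cdot)$, so $A_0=S-E$. Writing $I=\int\Ric(\nabla u,\nabla u)$ and integrating by parts, we find $\int|S|^2=\kappa\int\theta^2-I$ and $\int\langle S,E\rangle=-I$. Therefore
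\[
D:=\int\bigl(|A_0|^2-\kappa\theta^2\bigr)=I+\|E\|_{L^2}^2,
\]
and $\|E\|_{L^2}\le C\|u\|_{L^2}$ by (F1). Take $u=\zeta\cos(jy)$ with $j$ large, where $\zeta$ is a cutoff function and $\Ric(\nabla y,\nabla y)$ has a strict sign on its support. In this way we can give $D$ either sign. We choose $D>0$ in case 1 and $D<0$ in case 2.

For a normalized metric $g$ near $g_0$, a TT tensor $\sigma_0$ and a constant $\tau_0$, consider the equations
\begin{equation}\label{eq:bif}
P_g\psi=\mu\bigl(|A|^2\psi^{-q-1}-\kappa\tau^2\psi^{q-1}\bigr),\qquad\int(\psi-1)=0
\end{equation}
for $(\psi,\mu)\in W^{2,p}\times\Reals$, where
\[
\tau=\tau_0+\theta-\frac{\int\psi^{2q}\theta}{\int\psi^{2q}},\qquad A=\sigma_0+\tfrac12\ck W,\qquad\div A=\kappa\psi^q\,d\theta.
\]
When $(g,\sigma_0,\tau_0)=(g_0,0,0)$ we have the solution $(1,0)$. The linearization there is
\[
(\dot\psi,\dot\mu)\mapsto-a\Delta\dot\psi-\dot\mu\bigl(|A_0|^2-\kappa\theta^2\bigr),\qquad\int\dot\psi=0,
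\]
which is an isomorphism onto $L^p$ because $D\ne0$. So for $g$ near $g_0$, with $\sigma_0=0$ and $\tau_0=0$, there is a nearby solution with invertible linearization.

The derivative of the least eigenvalue along $g_0+s\Ric$ at $s=0$ is $-\int|\Ric|^2/\int1$, which is nonzero. We can therefore fix a normalized $g$, as close to $g_0$ as we like, for which $\lambda_g$ has the sign of $D$. Pairing \eqref{eq:bif} with a first eigenfunction $\chi$ of $P_g$ close to $1$ gives $\lambda_g\int\chi\psi=\mu(D+o(1))$. Hence $\mu>0$.

With $g$ fixed, the solution persists for small $(\sigma_0,\tau_0)$, and by elliptic regularity it depends continuously on them in $C^\infty$. The triple $(\psi,\sqrt\mu A,\sqrt\mu\tau)$ solves \eqref{eq:system}, with TT part $\sqrt\mu\sigma_0$ and with $\tau^*=\sqrt\mu\tau_0$. Apply the homothety \eqref{eq:homothety} with $\ell$ large in case 1 and small in case 2. The parameters of the resulting solution are
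\[
\bigl(g,\ \ell^{n-1}\sqrt\mu\,\sigma_0,\ \ell^{-1}\sqrt\mu\,\tau_0,\ \ell^{n\beta-1}\xi_0\bigr),
\]
where $\xi_0$ is the zero-mean part of $\sqrt\mu\,\psi^{q\beta}(\tau-\tau_0)$.

In case 1 we have $Y_g>0$. Take $\tau_0=0$ and $\sigma_0=\ell^{1-n}\sigma_1$ for a fixed nonzero TT tensor $\sigma_1$, and let $\ell\to\infty$. In case 2 we have $Y_g<0$. Take $\sigma_0=0$ and $\tau_0=\ell$, and let $\ell\to0$. In each case the parameters converge in $\calP$, while the volumes of the solutions tend to infinity or to zero.
\end{proof}

\section{An Obstruction to Uniqueness}\label{sec:nogo}

One might hope that a better weight, or an entirely different description of drift, would turn Theorem \ref{thm:main} into a bijection. The obstruction is that the sign of $\tau^*$ does not determine whether a solution can be deformed to an expanding one or to a contracting one.

For any pair $(\ol g,\ol K)$, let $2\varrho$ and $J$ denote the left-hand sides of the two equations \eqref{eq:constraints}. Let $\calI$ be the open set of pairs with $\varrho>|J|_{\ol g}$ everywhere. The pairs $(\ol g,b\ol g)$ with $b$ a sufficiently large constant all lie in one path component $C^+$ of $\calI$, and the pairs $(\ol g,-b\ol g)$ lie in a path component $C^-$. We use two known results.
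\begin{itemize}
\item If $M$ is spin and enlargeable in the sense of Gromov and Lawson, then $C^+\neq C^-$ \cite[Main Theorem]{Gl}. Tori and closed oriented hyperbolic three-manifolds are examples.
\item At a vacuum solution whose development has no nonzero Killing field, the linearization of $(\varrho,J)$ is surjective on smooth tensors \cite{Mon,FMM}.
\end{itemize}

\begin{lemma}\label{lem:component}
Let $\calS_0$ be the set of vacuum solutions with asymmetric metric. There is a locally constant map $\Gamma$ from $\calS_0$ to the set of path components of $\calI$ that equals $C^+$ on CMC solutions with $\tau>0$ and $C^-$ on CMC solutions with $\tau<0$.
\end{lemma}
\begin{proof}
Let $z\in\calS_0$. Call a variation $\dot z$ inward if $D\varrho_z(\dot z)>|DJ_z(\dot z)|$ everywhere. The inward variations form a convex set, which is nonempty by Lemma \ref{lem:jets} and surjectivity of the linearization. If $\dot z$ is inward at $z$, it is inward at all nearby vacuum solutions $z'$, and Taylor's theorem gives an $s_0>0$ such that $z'+s\dot z\in\calI$ for all such $z'$ and all $0<s\le s_0$.

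Let $\Gamma(z)$ be the component containing $z+s\dot z$ for small $s>0$. A single $s_0$ works along a segment of inward variations, so $\Gamma(z)$ does not depend on $\dot z$. The path components of $\calI$ are open, so $z'+s_0\dot z\in\Gamma(z)$ for $z'$ near $z$. Hence $\Gamma$ is locally constant.

If $z=(\ol g,\ol K)$ has constant $\tau>0$, then $(\ol g,\ol K+s\ol g)$ has $J=0$ and $2\varrho=\kappa[(\tau+ns)^2-\tau^2]$. So $(0,\ol g)$ is inward and this ray lies in $\calI$ for all $s>0$. For large $s$, scaling the trace-free part of $\ol K$ to zero preserves $J=0$ and does not decrease $\varrho$. Thus $\Gamma(z)=C^+$. The case $\tau<0$ is symmetric.
\end{proof}

\begin{theorem}\label{thm:nogo}
Let $M$ be spin and enlargeable, and let $\alpha$ be any volume form. There is an admissible triple $(g,\sigma,\tau^*)$ such that the set $\calF$ of vacuum solutions with this triple is disconnected. Consequently:
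\begin{enumerate}
\item No continuous map from a connected space of drifts has image $\calF$.
\item For every subcritical weight there is a $\xi\in\calZ$ for which Problem \ref{prob:main} has at least two solutions.
\end{enumerate}
\end{theorem}
\begin{proof}
Choose a Yamabe-negative metric that is asymmetric at a point $x$, and let $z_0$ be a CMC solution in its conformal class with $\tau=1$. Let $t$ be Gaussian time in the development of $z_0$, oriented so that $\partial_t\ol g=2\ol K$. Take normal coordinates $y$ on $M$ centered at a point $x_1\ne x$, and choose $\zeta\in C_c^\infty(\Reals^n)$ with $\zeta(0)=0$, $d\zeta(0)=0$ and $\Delta\zeta(0)=-2$. For small $\epsilon$ the graphs
\[
t=s\,\epsilon^2\zeta(y/\epsilon),\qquad0\le s\le1,
\]
are spacelike and agree with $\{t=0\}$ outside a small neighborhood of $x_1$. They induce a path $z_s$ in $\calS_0$, whose metrics are Yamabe negative by (F4). The mean curvature of $z_1$ at $x_1$ is $1+\Delta\zeta(0)=-1$.

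Let $\omega$ and $\tau$ be the volume form and mean curvature of $z_1$. Choose a positive function $N'$, large near $x_1$, with $\int_MN'\tau\,\omega<0$. After multiplying $N'$ by a constant, $\alpha'=\omega/N'$ has the same total volume as $\alpha$. By (F2) there is a diffeomorphism $\Phi$ isotopic to the identity with $\Phi^*\alpha'=\alpha$. The solution $z_2=\Phi^*z_1$ has lapse $\Phi^*N'$, so it has $\tau^*<0$. It is joined to $z_0$ by a path in $\calS_0$, and hence $\Gamma(z_2)=C^+$.

Let $(g,\sigma,\tau^*)$ be the triple of $z_2$. It is admissible because $g$ is asymmetric, $Y_g<0$ and $\tau^*\ne0$. The set $\calF$ lies in $\calS_0$ and contains $z_2$. It also contains the CMC solution with this triple, where $\Gamma=C^-$. Since $C^+\ne C^-$, the set $\calF$ is disconnected, and statement 1 follows.

By Theorem \ref{thm:main}, the drift defines a continuous proper surjection $\calF\to\calZ$. If it were injective it would be a homeomorphism, which is impossible because $\calZ$ is connected. This proves statement 2.
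\end{proof}

\section{Conclusion}

Maxwell's parameters support an existence theory with no smallness assumptions, provided drifts at conformally related metrics are identified using a subcritical weight. In the absence of conformal Killing fields, the resulting method has these properties:
\begin{itemize}
\itemsep 0pt
\item every vacuum solution comes from exactly one set of parameters,
\item the CMC conditions \eqref{eq:table} guarantee a solution for every drift, and
\item solutions cannot degenerate while their parameters remain in a compact subset of $\calP$.
\end{itemize}
Uniqueness holds for small drift. By Theorem \ref{thm:nogo}, on enlargeable spin manifolds no choice of drift parameter can extend this to a global system of coordinates.

Several questions remain. We have not treated conformal Killing fields, for which only the perturbative drift theory of \cite{HMM} is available, or non-CMC solutions whose triples violate \eqref{eq:table}. Of Maxwell's three original systems, our large-data results concern only the third, and we do not know whether it is solvable for all parameters. Finally, the obstruction of Section \ref{sec:nogo} does not apply to manifolds that admit positive scalar curvature, and we do not know whether some drift formulation is a bijection there.

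\end{document}
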